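\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\GG}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\tau_p}
\newcommand{\dx}{\;{\rm d}}
\newcommand{\CE}[1]{{\rm C}(#1)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title{On Banach spaces whose weak and norm Borel structures coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 54H05; Secondary 03E35, 46E15, 54C35}
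\keywords{weak topology, pointwise topology, Borel structure, descriptive Banach space, Cohen reals}

\begin{abstract}
The weak and the norm topology of a descriptive Banach space, for instance of a space with a Kadec norm, generate the same Borel sets. W.\ Marciszewski and R.\ Pol showed that the converse may consistently fail. We prove that it may also hold: after adding strongly compact many Cohen reals, a Banach space which has density at most $\con$, or contains no copy of $\ell_1$, has equal weak and norm Borel structures if and only if it is descriptive. The analogous equivalence holds for the pointwise topology of $C(K)$ whenever $K$ has weight at most $\con$.

We also show that, in the same model, the norm-open subsets of an arbitrary Banach space are weakly $F_\sigma$ exactly when the norm topology has a network which is $\sigma$-discrete in the weak topology.
\end{abstract}

\maketitle

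\section{Introduction}\label{s1}

Let $K$ be a compact space. Besides the supremum norm, the space $C(K)$ carries its weak topology and the topology $\tp$ of pointwise convergence, and so we have the $\sigma$-algebras
\[Borel(C(K),\tp)\sub Borel(C(K),weak)\sub Borel(C(K),norm).\]
Every Banach space $X$ is a closed subspace of $C(B_{X^*})$, and its weak topology is then induced by $\tp$. Hence statements about subspaces of $(C(K),\tp)$ cover weak topologies as well.

For $K=\beta\omega$ the second inclusion above is proper by a theorem of Talagrand \cite{Ta}. Marciszewski and Plebanek \cite{MPl}, developing the technique of \cite{BP} and \cite{MP2}, proved that so is the first. These results concern particular spaces. Behind them is a general question going back to Edgar \cite{Ed1}, \cite{Ed2}: which property of a space is expressed by the equality of its Borel structures?

There is a natural candidate. For a closed subspace $X$ of $C(K)$, we say that $(X,\tp)$ is \emph{descriptive} if, for every $\eps>0$, we can write $X=\bigcup_nX_n$ so that every point of $X_n$ has a relative $\tp$-neighborhood in $X_n$ of norm diameter less than $\eps$. A Banach space is descriptive if this holds for its weak topology. The property is also known as the JNR property; see \cite{JNR}, \cite{Ha2}, \cite{On}, \cite{MOTV} for equivalent definitions. Spaces with a Kadec norm are descriptive, and descriptiveness implies the equality of the Borel structures, cf.\ \cite{Ra} and Lemma \ref{easy} below. Oncina \cite{On} asked about the converse implication.

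Marciszewski and Pol \cite{MP1} proved that consistently there is a scattered compact space $K$ such that every norm-open subset of $C(K)$ is weakly $F_\sigma$, while $C(K)$ is not descriptive. This leaves two possibilities: either such examples exist in ZFC, or the converse is consistent. We show that the following statements hold after adding $\kappa$ Cohen reals, where $\kappa$ is strongly compact.

\begin{itemize}
\item[(A)] If a Banach space $X$ has density at most $\con$, or contains no copy of $\ell_1$, then $Borel(X,weak)=Borel(X,norm)$ if and only if $X$ is descriptive (Theorems \ref{main_thm} and \ref{no_l1}).
\item[(B)] If $K$ has weight at most $\con$, then the three Borel structures of $C(K)$ coincide if and only if $(C(K),\tp)$ is descriptive (Theorem \ref{main_thm}).
\item[(C)] In an arbitrary Banach space, all norm-open sets are weakly $F_\sigma$ if and only if the norm topology has a network which is $\sigma$-discrete in the weak topology (Theorem \ref{fsigma}).
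\end{itemize}

Thus, granted the consistency of a strongly compact cardinal, Oncina's problem is undecidable in ZFC for spaces of density at most $\con$ and for Asplund spaces. It is likewise undecidable whether the two classes of spaces in (C), studied in \cite{MP1}, are the same. For densities smaller than $\con$, which can be made arbitrarily large, no large cardinal is needed. For spaces of density greater than $\con$ that contain $\ell_1$ we obtain only a weaker form of (A), see Theorem \ref{absolute} and Problem \ref{problem}.

The proofs rest on a decomposition theorem for disjoint families all of whose subunions are Borel. For complete metric spaces such a theorem is due to Hansell \cite{Ha1}. Under additional axioms, arbitrary metric spaces were treated by Fleissner \cite{Fl1} and by Fremlin, Hansell and Junnila \cite{FHJ}, and spaces of small character by Balogh and Junnila \cite{BJ}. The idea of testing a family against a generic subfamily comes from the work on the normal Moore space problem, see \cite{Ny}, \cite{Fl2}, \cite{DTW}. Those arguments depend on a bound on the character, and some restriction is unavoidable: Balogh \cite{Ba} constructed in ZFC a space of size $\con$ which is not $\sigma$-discrete although all its subsets are $G_\delta$. Weak topologies obey no such bound; that of $\ell_\infty$ has character $2^\con$. We use the compactness of $K$ instead, merging many neighborhoods of a point into one by taking a limit along an ultrafilter.

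The set theory we need is confined to Section \ref{s2}. Section \ref{s3} deals with densities up to $\con$, Section \ref{s4} with arbitrary densities, and Section \ref{s5} with $F_\sigma$-sets and Baire sets.

\section{Subsets of $2^I$ and the category algebra}\label{s2}

For a set $\Lambda$, let $\Fn(\Lambda)$ be the set of finite partial functions from $\Lambda$ to $2=\{0,1\}$, called \emph{conditions}. Two conditions are \emph{compatible} if their union is a function. We write $[p]$ for the set of all extensions of $p$ in $2^\Lambda$, and $\GG_\Lambda$ for the complete Boolean algebra of regular open subsets of $2^\Lambda$. As $2^\Lambda$ is ccc, every element of $\GG_\Lambda$ is the supremum of countably many sets $[p]$. So $\GG_\Lambda$ can be identified with the algebra of Baire subsets of $2^\Lambda$ modulo meager sets.

Changing the value of a coordinate $i\in\Lambda$ induces an automorphism $\phi_i$ of $\GG_\Lambda$. We say that $a\in\GG_\Lambda$ \emph{depends on} $i$ if $\phi_i(a)\ne a$. Each element depends on countably many coordinates only. The elements which do not depend on a given $i$ form a complete subalgebra.

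We identify subsets of a set $I$ with points of $2^I$ and put $Z_i=\{Y\sub I: i\in Y\}$. For an uncountable cardinal $\lambda$, consider the following principle.

\begin{itemize}
\item[$\CE\lambda$] Let $\cA$ be a family of subsets of $2^I$, where $|I|,|\cA|\le\lambda$, and let $\rho:2^I\to\omega_1$. Let $\Sigma$ be the $\sigma$-algebra generated by $\cA$, the sets $Z_i$ and the fibers of $\rho$. Then there are a set $\Lambda\supseteq I$ with $|\Lambda|\le\lambda$ and a Boolean $\sigma$-homomorphism $h:\Sigma\to\GG_\Lambda$ such that $h(Z_i)=[i\mapsto1]$ for every $i\in I$, and $h(\rho^{-1}(\alpha))\ne0$ for some $\alpha<\omega_1$.
\end{itemize}

The bound on $|\Lambda|$ comes for free. Indeed, $\Sigma$ has at most $\lambda$ generators, and we can discard all coordinates that are not needed to describe their images. We can also assume that $I$ is a cardinal.

The next proposition is the category version of Kunen's proof of the consistency of the product measure extension axiom, cf.\ \cite{Fl2}, \cite{DTW}.

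\begin{prp}\label{compact}
Let $\kappa$ be strongly compact and let $G$ be $\Fn(\kappa)$-generic over $V$. Then in $V[G]$ we have $\con=\kappa$, and $\CE\lambda$ holds for every uncountable $\lambda$.
\end{prp}

\begin{proof}
Since $\kappa$ is inaccessible, $\con=\kappa$ in $V[G]$. Let $I$ be a cardinal. By strong compactness there are an elementary embedding $j:V\to M$ with critical point $\kappa$ and a set $s\in M$ such that $j[I]\sub s\sub j(I)$ and $|s|<j(\kappa)$ in $M$. Put $\Lambda=j(\kappa)\sm\kappa$ and take an injection $e:s\to\Lambda$ in $M$.

If $H:\Lambda\to2$ is $\Fn(\Lambda)$-generic over $V[G]$, then $j$ extends to an elementary embedding $j:V[G]\to M[G][H]$. The set $Y^*=\{t\in s: H(e(t))=1\}$ is a subset of $j(I)$ lying in $M[G][H]$. Working in $V[G]$, for any $A\sub2^I$ let $h(A)\in\GG_\Lambda$ be the Boolean value of the statement $Y^*\in j(A)$.

Since $j$ commutes with complements and countable unions, $h$ is a $\sigma$-homomorphism. We have $h(Z_i)=[e(j(i))\mapsto1]$, and we identify $i$ with $e(j(i))$. Finally, for $\rho:2^I\to\omega_1$ it is forced that $j(\rho)(Y^*)<j(\omega_1)=\omega_1$. So some condition forces $j(\rho)(Y^*)=\alpha=j(\alpha)$ for some $\alpha<\omega_1$, which means that $h(\rho^{-1}(\alpha))\ne0$.
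\end{proof}

Below the continuum, the large cardinal can be replaced by a $\Delta$-system argument, in the spirit of Carlson's work \cite{Ca} on extensions of measures.

\begin{prp}\label{small}
Let $\lambda$ be uncountable, $\theta>2^\lambda$, and let $G:\theta\to 2$ be $\Fn(\theta)$-generic over $V$. Then $\CE\lambda$ holds in $V[G]$. In particular, if $\theta$ is a strong limit cardinal of uncountable cofinality, then in $V[G]$ we have $\con=\theta$, and $\CE\lambda$ holds for all uncountable $\lambda<\con$.
\end{prp}

\begin{proof}
Let $I\le\lambda$ be a cardinal. List the members of $\cA$ and the fibers of $\rho$ as $A_\zeta$, $\zeta<\lambda$, and fix names for them. In $V$, choose injections $e_\xi:I\to\theta$, $\xi<(2^\lambda)^+$, with pairwise disjoint ranges, and let $Y_\xi=G\circ e_\xi$. By ccc, we can choose in $V$ countable sets $P_{\xi,\zeta}\sub\Fn(\theta)$ such that $Y_\xi\in A_\zeta$ if and only if $G$ extends a member of $P_{\xi,\zeta}$. Let $S_\xi$ be the union of the range of $e_\xi$ and the domains of all conditions from $\bigcup_\zeta P_{\xi,\zeta}$. Then $|S_\xi|\le\lambda$.

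By the $\Delta$-system lemma and counting, we can pass in $V$ to a set of $(2^\lambda)^+$ indices $\xi$ for which the following hold:
\begin{itemize}
\item[--] the sets $S_\xi$ form a $\Delta$-system whose root $R$ misses the ranges of the maps $e_\xi$;
\item[--] for a fixed set $\Lambda\supseteq I$, each $e_\xi$ is extended to a bijection $e_\xi:\Lambda\to S_\xi\sm R$;
\item[--] for every $\zeta$, the set $P_\zeta$ of conditions on the disjoint union of $R$ and $\Lambda$, which corresponds to $P_{\xi,\zeta}$ under $e_\xi$, is the same for all $\xi$.
\end{itemize}
In $V[G]$, put $z_\xi=G\circ e_\xi\in2^\Lambda$. Let $O_\zeta$ be the set of those $z\in2^\Lambda$ for which $(G|R)\cup z$ extends a member of $P_\zeta$. Then $O_\zeta$ is an open Baire set, $z_\xi|I=Y_\xi$, and $Y_\xi\in A_\zeta$ if and only if $z_\xi\in O_\zeta$.

Every nonmeager Baire set $B\sub2^\Lambda$ contains some $z_\xi$. Indeed, $B\supseteq[q]\sm N$ for a condition $q$ and a meager Baire set $N$. The set $N$ is coded in $V[G|C]$ for a countable $C\sub\theta$ from $V$. Choose in $V$ infinitely many $\xi$ with $(S_\xi\sm R)\cap C=\emptyset$. The corresponding $z_\xi$ are mutually Cohen generic over $V[G|C]$, so they all avoid $N$, and one of them extends $q$.

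Now for every $A\in\Sigma$ there is a Baire set $B\sub2^\Lambda$ such that, for all $\xi$, $Y_\xi\in A$ if and only if $z_\xi\in B$. This is because the sets $A$ with this property form a $\sigma$-algebra containing the generators. By the previous paragraph $B$ is unique modulo meager sets, and we let $h(A)$ be its class. Then $h$ is a $\sigma$-homomorphism and $h(Z_i)=[i\mapsto1]$. If $A_\zeta$ is the fiber of $\rho$ containing some $Y_\xi$, then the open set $O_\zeta$ is nonempty, so $h(A_\zeta)\ne0$.
\end{proof}

In Section \ref{s4} we shall use a form of Dow's lemma on endowments from \cite{DTW}.

\begin{lem}\label{dow}
For every $\cQ\sub\Fn(\Lambda)$ and $m\in\omega$ there is a finite $\cQ_0\sub\cQ$ such that every condition $r$ with $|r|\le m$ which is compatible with a member of $\cQ$ is compatible with a member of $\cQ_0$.
\end{lem}

\begin{proof}
We define finite sets $\emptyset=S_0\sub S_1\sub\ldots\sub S_{m+1}$. Given $S_l$, where $l\le m$, consider the conditions with domain inside $S_l$ that are compatible with a member of $\cQ$. For each of them select one such member, and obtain $S_{l+1}$ by adding to $S_l$ the domains of the selected conditions. Let $\cQ_0$ consist of all the conditions selected.

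If $r$ is as in the statement, then $\dom(r)$ misses $S_{l+1}\sm S_l$ for some $l\le m$. The condition selected for $r|S_l$ at stage $l$ is then compatible with $r$.
\end{proof}

\section{Equality of Borel structures implies descriptiveness}\label{s3}

We work in the following setting, assuming $\CE\lambda$.

\begin{itemize}
\item[$(*)$] $K$ is a compact space, and $X$ is a subset of $C(K)$ of norm density at most $\lambda$. Further, $(D_i)_{i\in I}$ is a disjoint family of subsets of $X$ such that $|I|\le\lambda$ and $D_Y=\bigcup_{i\in Y}D_i$ is Borel in $(X,\tp)$ for every $Y\sub I$.
\end{itemize}

We write $D=D_I$ and define $\iota:D\to I$ by $x\in D_{\iota(x)}$. Our aim is to split $D$ into countably many sets on which $\iota$ is locally constant.

We begin by coding the sets $D_Y$. For $\alpha<\omega_1$ fix a Borel set $W_\alpha\sub2^\omega\times2^\omega$ whose vertical sections include all $\mathbf\Sigma^0_{1+\alpha}$ subsets of $2^\omega$. Every Borel subset of $(X,\tp)$ is the preimage of a Borel subset of $2^\omega$ under a map $x\mapsto(\chi_{U_n}(x))_n$, where the sets $U_n$ are open. So for every $Y\sub I$ we can choose $\rho(Y)<\omega_1$, $r_Y\in2^\omega$ and open subsets $U^Y_n$ of $(X,\tp)$ such that, for $x\in X$,
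\begin{equation}\label{code}
x\in D_Y\iff \bigl(r_Y,(\chi_{U_n^Y}(x))_n\bigr)\in W_{\rho(Y)}.
\end{equation}

Fix a norm-dense set $X_0\sub X$ of size at most $\lambda$. For $x\in X$ and $k\ge1$ choose $d_k(x)\in X_0$ with $\|x-d_k(x)\|<1/k$. For $d\in X_0$ and $\bar t=(t_1,\dots,t_k)\in K^k$ put
\[V(d,\bar t)=\{y\in X: |y(t_l)-d(t_l)|<2/k\mbox{ for every }l\le k\}.\]
Note that $x\in V(d_k(x),\bar t)$ for \emph{every} $\bar t\in K^k$. We consider the following subsets of $2^I$:
\begin{align*}
R_n&=\{Y: r_Y(n)=1\},\\
A_n(x)&=\{Y: x\in U_n^Y\},\\
M_{n,k}(d)&=\{Y: V(d,\bar t)\sub U_n^Y\mbox{ for some }\bar t\in K^k\}.
\end{align*}

\begin{lem}\label{margin}
For every $x\in X$ and $n\in\omega$ we have $A_n(x)=\bigcup_kM_{n,k}(d_k(x))$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ follows from $x\in V(d_k(x),\bar t)$. If $x\in U_n^Y$, then there are $k$ and $\bar t\in K^k$ such that $U_n^Y$ contains all $y\in X$ with $|y(t_l)-x(t_l)|<3/k$ for $l\le k$. Hence it contains $V(d_k(x),\bar t)$.
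\end{proof}

We apply $\CE\lambda$ to $\rho$ and to the family of all sets $R_n$ and $M_{n,k}(d)$, $d\in X_0$, obtaining $\Lambda$ and $h:\Sigma\to\GG_\Lambda$. By Lemma \ref{margin} all the sets $A_n(x)$ lie in $\Sigma$. Writing $a_n(x)=h(A_n(x))$, we have
\begin{equation}\label{sup}
a_n(x)=\sup_k h\bigl(M_{n,k}(d_k(x))\bigr).
\end{equation}

Let $x\in D$ and $i=\iota(x)$. We say that $(n,k,b,p)$, where $b\in2$ and $p\in\Fn(\Lambda\sm\{i\})$, is a \emph{witness} for $x$ if
\begin{itemize}
\item[(a)] $[p\cup\{i\mapsto b\}]\le h\bigl(M_{n,k}(d_k(x))\bigr)$;
\item[(b)] $[p\cup\{i\mapsto 1-b\}]\wedge a_n(x)=0$.
\end{itemize}
The next lemma is what allows us to handle all Borel classes at once.

\begin{lem}\label{witness}
There is a countable set $I_0\sub I$ such that every $x\in D$ with $\iota(x)\notin I_0$ has a witness.
\end{lem}

\begin{proof}
Fix $\alpha$ with $u=h(\rho^{-1}(\alpha))\ne0$. Let $I_0$ be the set of those $i\in I$ on which $u$ or one of the elements $h(R_n)$ depends. Take $x\in D_i$, where $i\notin I_0$.

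We have $x\in D_Y$ if and only if $Y\in Z_i$. Therefore, by (\ref{code}), the set $\rho^{-1}(\alpha)\cap Z_i$ belongs to the $\sigma$-algebra generated by $\rho^{-1}(\alpha)$ and the sets $R_n$, $A_n(x)$, $n\in\omega$. Suppose that no $a_n(x)$ depends on $i$. Then $h(\rho^{-1}(\alpha)\cap Z_i)=u\wedge[i\mapsto1]$ does not depend on $i$ either. Applying $\phi_i$, we get $u\wedge[i\mapsto1]=u\wedge[i\mapsto0]$, which gives $u=0$, a contradiction.

Thus $a=a_n(x)$ depends on $i$ for some $n$. Since $\phi_i$ is an involution, $a\wedge\neg\phi_i(a)\ne0$. By (\ref{sup}) there are $k$ and a condition $p\cup\{i\mapsto b\}$, with $i\notin\dom(p)$, such that
\[[p\cup\{i\mapsto b\}]\le h\bigl(M_{n,k}(d_k(x))\bigr)\wedge\neg\phi_i(a).\]
This gives (a), and applying $\phi_i$ we obtain (b).
\end{proof}

\begin{thm}\label{decomposition}
Assume $\CE\lambda$, where $\lambda\le\con$. In the setting $(*)$, the set $D$ is a countable union of sets on each of which $\iota$ is locally constant with respect to $\tp$.
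\end{thm}

\begin{proof}
The countably many sets $D_i$, $i\in I_0$, can be taken as pieces of the decomposition. Since $|\Lambda|\le\con$, the cube $\{0,1,2\}^\Lambda$ has a countable dense subset $F$ by the Hewitt--Marczewski--Pondiczery theorem. For each remaining $x\in D$ choose a witness $(n,k,b,p_x)$ and a function $f\in F$ extending $p_x\cup\{\iota(x)\mapsto2\}$. We divide these points into countably many sets according to the value of $(n,k,b,f)$. Let $E$ be one of these sets.

Fix $x\in E$ and write $i=\iota(x)$, $d=d_k(x)$. Define $g\in2^\Lambda$ by
\[g(j)=\begin{cases} f(j)&\mbox{if } f(j)\ne2,\\ b&\mbox{if } j=i,\\ 1-b&\mbox{if } f(j)=2\mbox{ and } j\ne i.\end{cases}\]
Then $g$ extends $p_x\cup\{i\mapsto b\}$. It also extends $p_{y}\cup\{\iota(y)\mapsto1-b\}$ for every $y\in E$ with $\iota(y)\ne i$.

The sets $A\in\Sigma$ such that $[q]\le h(A)$ for some finite $q\sub g$ form a proper filter. Extend it to an ultrafilter $\cU$ on the set $2^I$. By (a) for $x$, we have $M_{n,k}(d)\in\cU$. By (b) for $y$, we have $2^I\sm A_n(y)\in\cU$ whenever $y\in E$ and $\iota(y)\ne i$.

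For $Y\in M_{n,k}(d)$ choose $\bar t^{\,Y}\in K^k$ with $V(d,\bar t^{\,Y})\sub U_n^Y$. By compactness, the limit $\bar t=\lim_\cU\bar t^{\,Y}$ exists in $K^k$. The set $V(d,\bar t)$ is a neighborhood of $x$, and we claim that $\iota$ is constant on $E\cap V(d,\bar t)$.

Let $y\in E$ and $\iota(y)\ne i$. For every $Y$ from the set $M_{n,k}(d)\sm A_n(y)\in\cU$ we have $y\notin U_n^Y$, and hence
\[\max_{l\le k}|y(t_l^Y)-d(t_l^Y)|\ge2/k.\]
Since $y-d$ is continuous on $K$, the same inequality holds for $\bar t$. Thus $y\notin V(d,\bar t)$.
\end{proof}

The following fact is well known and needs no additional axioms.

\begin{lem}\label{easy}
Let $X$ be a closed subspace of $C(K)$. If $(X,\tp)$ is descriptive, then every norm-open $U\sub X$ is a countable union of sets $F\cap O$, where $F$ is $\tp$-closed and $O$ is $\tp$-open.
\end{lem}

\begin{proof}
Let $X=\bigcup_nX_{n,m}$ be the decomposition for $\eps=1/m$, and let $F_{n,m}$ be the $\tp$-closure of $X_{n,m}$. Let $O_{n,m}$ be the largest $\tp$-open set with $F_{n,m}\cap O_{n,m}\sub U$. Given $x\in U$, take $m$ such that the closed ball $B$ with center $x$ and radius $1/m$ is contained in $U$. There are $n$ and a $\tp$-open set $O$ with $x\in X_{n,m}\cap O\sub B$. As $B$ is $\tp$-closed, $F_{n,m}\cap O\sub B$. Hence $x\in F_{n,m}\cap O_{n,m}$.
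\end{proof}

\begin{thm}\label{main_thm}
Assume $\CE\lambda$, where $\lambda\le\con$.
\begin{itemize}
\item[(i)] A Banach space $X$ of density at most $\lambda$ is descriptive if and only if $Borel(X,weak)=Borel(X,norm)$.
\item[(ii)] For a compact space $K$ of weight at most $\lambda$, the space $(C(K),\tp)$ is descriptive if and only if $Borel(C(K),\tp)=Borel(C(K),norm)$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases we deal with a closed subspace $X$ of some $C(K)$, of density at most $\lambda$, equipped with $\tp$. One implication is Lemma \ref{easy}.

Suppose that all norm-open sets are $\tp$-Borel, and let $\eps>0$. By Stone's theorem, $X$ is covered by countably many disjoint families of nonempty norm-open sets of diameter less than $\eps$. Each of these families has size at most $\lambda$ and all its subunions are norm-open, so it satisfies $(*)$. Applying Theorem \ref{decomposition} to each of them, we cover $X$ by countably many sets in which every point has a relative $\tp$-neighborhood of diameter less than $\eps$.
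\end{proof}

By Proposition \ref{compact}, the theorem consistently holds with $\lambda=\con$. It then applies to all subspaces and quotients of $C(\beta\omega)$. By Proposition \ref{small}, its consistency for all $\lambda<\con$ follows from that of ZFC alone. Together with Lemma \ref{easy}, the theorem also shows that norm-open sets are either of the second weak Borel class or not all weakly Borel.

For the pair of topologies compared in \cite{MPl}, combining (i) and (ii) gives the following.

\begin{cor}
Assume $\CE\con$. Let $K$ have weight at most $\con$ and let the Banach space $C(K)$ be descriptive. Then $Borel(C(K),\tp)=Borel(C(K),weak)$ if and only if $(C(K),\tp)$ is descriptive.
\end{cor}

\begin{rem}
Theorem \ref{decomposition} applies also to the family of singletons. So, under $\CE\con$, a subspace of $(C(K),\tp)$ of size at most $\con$, all of whose subsets are relatively Borel, is a countable union of relatively discrete sets. Balogh's example \cite{Ba} shows that this fails for general topological spaces.
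\end{rem}

\section{On spaces of arbitrary density}\label{s4}

If $\lambda>\con$, then the cube used in the proof of Theorem \ref{decomposition} need not be separable. We shall replace ultrafilter limits by averages, which turns points of $K$ into measures on $K$.

We assume $\CE\lambda$ for an arbitrary $\lambda$, and keep the setting $(*)$ and the objects defined in Section \ref{s3}. Let $\mu$ be the usual product measure on the clopen subsets of $2^\Lambda$. Extend it to a finitely additive probability on $\GG_\Lambda$, compose with $h$, and extend the result from $\Sigma$ to all subsets of $2^I$. We get a finitely additive probability $\eta$ such that
\begin{equation}\label{eta}
\eta(A)\ge2^{-|q|}\quad\mbox{whenever } A\in\Sigma\mbox{ and } [q]\le h(A).
\end{equation}
For $x\in X$ and $n,m\in\omega$ put
\[N_{n,m}(x)=\bigcup\{[r]: r\in\Fn(\Lambda),\ |r|\le m,\ [r]\wedge a_n(x)=0\}.\]

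\begin{lem}\label{usc}
The set $N_{n,m}(x)$ is clopen in $2^\Lambda$. Moreover, there is a nonnegative Radon measure $\nu$ on $K$ such that $N_{n,m}(y)\sub N_{n,m}(x)$ for every $y\in X$ with $\int|y-x|\dx\nu<1$.
\end{lem}

\begin{proof}
Let $\cQ$ be the set of conditions $q$ such that $[q]\le h(M_{n,k}(d_k(x)))$ for some $k$. Take a finite $\cQ_0\sub\cQ$ as in Lemma \ref{dow}. By (\ref{sup}), for $|r|\le m$ we have $[r]\wedge a_n(x)=0$ if and only if $r$ is incompatible with all members of $\cQ_0$. This property is determined by the restriction of $r$ to the finite set $\bigcup\{\dom(q):q\in\cQ_0\}$. So $N_{n,m}(x)$ is clopen.

Given $q\in\cQ_0$, fix a suitable $k$ and write $d=d_k(x)$, $M=M_{n,k}(d)$. For $Y\in M$ choose $\bar t^{\,Y}\in K^k$ with $V(d,\bar t^{\,Y})\sub U_n^Y$. The formula
\[\int z\dx\nu_q=k\,2^{m+|q|}\int_M\ \sum_{l\le k}z(t_l^Y)\dx\eta(Y),\qquad z\in C(K),\]
defines a positive functional on $C(K)$, that is, a Radon measure $\nu_q$. Put $\nu=\sum_{q\in\cQ_0}\nu_q$.

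Suppose that $y\in X$ and $N_{n,m}(y)\not\sub N_{n,m}(x)$. Then there is $r$ with $|r|\le m$ and $[r]\wedge a_n(y)=0$ which is compatible with some $q\in\cQ_0$. In the notation associated with this $q$, we have $[q\cup r]\le h(M\sm A_n(y))$. By (\ref{eta}),
\[\eta(M\sm A_n(y))\ge2^{-m-|q|}.\]
For $Y\in M\sm A_n(y)$ we have $y\notin V(d,\bar t^{\,Y})$. As $\|x-d\|<1/k$, this gives $|y(t_l^Y)-x(t_l^Y)|>1/k$ for some $l\le k$. Therefore $\int|y-x|\dx\nu\ge\int|y-x|\dx\nu_q\ge1$.
\end{proof}

\begin{thm}\label{absolute}
Assume $\CE\lambda$. In the setting $(*)$, the set $D$ is a countable union of sets $E$ with the following property: for every $x\in E$ there is a nonnegative Radon measure $\nu$ on $K$ such that $\iota(y)=\iota(x)$ whenever $y\in E$ and $\int|y-x|\dx\nu<1$.
\end{thm}

\begin{proof}
Again the sets $D_i$, $i\in I_0$, are taken as pieces. For every other $x\in D$ choose a witness $(n,k,b,p)$, and put $m=|p|+1$, $N(x)=N_{n,m}(x)$. Let $S(x)$ be the finite set of coordinates on which the clopen set $N(x)$ depends.

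By (b), $N(x)$ contains $[p\cup\{\iota(x)\mapsto1-b\}]$. By (a), it is disjoint from $[p\cup\{\iota(x)\mapsto b\}]$. Hence $\iota(x)\in S(x)$.

Fix a linear order on $\Lambda$. We divide the points into countably many sets according to $n$, $m$, the rational number $\mu(N(x))$, and the position of $\iota(x)$ in $S(x)$. Let $E$ be one of these sets, $x\in E$, and let $\nu$ be given by Lemma \ref{usc}. If $y\in E$ and $\int|y-x|\dx\nu<1$, then $N(y)\sub N(x)$. These are clopen sets of the same measure, so they are equal. Thus $S(y)=S(x)$, and consequently $\iota(y)=\iota(x)$.
\end{proof}

\begin{thm}\label{no_l1}
Assume $\CE\lambda$. Let $X$ be a Banach space of density at most $\lambda$ which contains no isomorphic copy of $\ell_1$. Then $Borel(X,weak)=Borel(X,norm)$ if and only if $X$ is descriptive.
\end{thm}

\begin{proof}
We treat $X$ as a subspace of $C(K)$, where $K=B_{X^*}$. By Rosenthal's theorem \cite{Ro}, every bounded sequence in $X$ has a subsequence converging pointwise on $K$. By dominated convergence, the natural operator $X\to L_1(\nu)$ is therefore compact for every Radon measure $\nu$ on $K$. So it is weak-to-norm continuous on bounded sets.

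It follows that, if $E$ is as in Theorem \ref{absolute}, then $\iota$ is weakly locally constant on each of the sets $\{x\in E:\|x\|\le l\}$, $l\in\omega$. Thus the conclusion of Theorem \ref{decomposition} holds for $X$, and we finish as in the proof of Theorem \ref{main_thm}.
\end{proof}

In the model of Proposition \ref{compact}, this applies to all Asplund spaces. In particular, it applies to $C(K)$ for every scattered compact $K$.

\section{$F_\sigma$-sets and Baire sets in function spaces}\label{s5}

If norm-open sets are assumed to be $F_\sigma$, no hypothesis on the size of the space is needed. Recall that a \emph{network} for a topology is a family of sets such that every open set is the union of a subfamily.

\begin{thm}\label{fsigma}
Assume $\CE\con$. Let $(X,\tau)$ be a Banach space with its weak topology, or a space $C(K)$ with the topology $\tp$. Then the following are equivalent:
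\begin{itemize}
\item[(i)] every norm-open subset of $X$ is an $F_\sigma$-set in $(X,\tau)$;
\item[(ii)] the norm topology of $X$ has a network which is $\sigma$-discrete in $(X,\tau)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii). Closed balls are $\tau$-closed, so the $\tau$-closures of the members of the network again form a $\sigma$-discrete network. The union of a discrete family of closed sets is closed, and (i) follows.

Assume (i). Then $\{0\}$ is a $G_\delta$-set in $(X,\tau)$. So countably many linear functionals separate the points of $X$, and $|X|\le\con$. Given $\eps>0$, consider one of the countably many families $(D_i)_{i\in I}$ from the proof of Theorem \ref{main_thm}, and one of the countably many sets $E$ provided for it by Theorem \ref{decomposition}.

Let $O$ be the union of all $\tau$-open sets which meet at most one of the sets $D_i\cap E$. Then $E\sub O$. Since $O$ is norm-open, $O=\bigcup_mF_m$ for some $\tau$-closed sets $F_m$. Each family $\{D_i\cap E\cap F_m:i\in I\}$ is discrete in $(X,\tau)$. In this way we obtain a $\sigma$-discrete cover of $X$ by sets of diameter less than $\eps$. The union of such covers for $\eps=1,1/2,1/3,\ldots$ is the required network.
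\end{proof}

\begin{rem}
The same reduction works for Baire sets. The Baire $\sigma$-algebra of $(X,\tau)$ is generated by the $\tau$-continuous linear functionals \cite[Theorem 2.3]{Ed1}. So $|X|\le\con$ whenever $\{0\}$ is a Baire set. Under $\CE\con$, the equality $Ba(X,\tau)=Borel(X,norm)$ therefore implies that $(X,\tau)$ is descriptive.
\end{rem}

\begin{cor}
If the existence of a strongly compact cardinal is consistent, then each of the following statements is independent of ZFC.
\begin{itemize}
\item[(i)] Every Banach space of density at most $\con$ whose weak and norm Borel sets coincide is descriptive.
\item[(ii)] Every Banach space without a copy of $\ell_1$ whose weak and norm Borel sets coincide is descriptive.
\item[(iii)] Every Banach space whose norm-open sets are weakly $F_\sigma$ has a network for the norm topology which is $\sigma$-discrete in the weak topology.
\end{itemize}
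\end{cor}

\begin{proof}
All three statements hold in the model of Proposition \ref{compact}, by Theorems \ref{main_thm}, \ref{no_l1} and \ref{fsigma}.

The space $C(K)$ of Marciszewski and Pol \cite{MP1}, recalled in Section \ref{s1}, consistently refutes all of them. It is not descriptive, so it has no network as in (iii). Its norm-open sets are weakly $F_\sigma$, so it has size $\con$. Finally, it contains no copy of $\ell_1$, because $K$ is scattered.
\end{proof}

The case left open by Theorems \ref{main_thm} and \ref{no_l1} is the following.

\begin{prob}\label{problem}
Is there, in ZFC, a Banach space which is not descriptive and whose weak and norm Borel sets coincide? In the model of Proposition \ref{compact}, such a space would have to contain $\ell_1$ and have density greater than $\con$.
\end{prob}

\end{document}
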